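\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pg}{\mathrm{PG}}
\newcommand{\ag}{\mathrm{AG}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\title{A short proof of the structure theorem for the directions
not determined by a large affine point set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Beule, Sziklai and Tak\'ats showed that if a set of $q^{n-1}-2$ points of
$\ag(n,q)$ is not extendable, then its non-determined directions lie on a conic,
or are collinear and number at most $(q+3)/2$. We give a short proof that writes
down the conic, treats all characteristics together, and lowers the bound to
$(q+1)/2$. The same two lemmas show that for a non-extendable set of
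$q^{n-1}-\eps>q^{n-2}$ points, these directions lie on a line or a conic, or
number at most $2\eps^3$. This contains the second theorem of those authors,
which concerns $n=3$ and $\eps$ less than the characteristic.
\end{abstract}

\noindent{\bf keywords:} direction problem, R\'edei polynomial, partial ovoids\\
{\bf MSC (2020):} 05B25, 51E14, 51E20.

\section{Introduction}

Let $q$ be a power of the prime $p$, and view $\ag(n,q)$ as the complement of a
hyperplane $H_\infty$ of $\pg(n,q)$. The points of $H_\infty$ are called
\emph{directions}. A set $U\subseteq\ag(n,q)$ \emph{determines} the directions of
the lines joining two of its points, and we write $N$ for the set of all other
directions. If $N\neq\emptyset$, then $|U|\leq q^{n-1}$. We call $U$
\emph{extendable} if it lies in a set of $q^{n-1}$ affine points that determines
the same directions as $U$.

For $n=2$, Sz\H{o}nyi \cite{Sz} proved that $U$ is extendable when
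$|U|>q-\sqrt q/2$ and $|N|>(q+1)/2$. For odd $q$ and $|U|=q^{n-1}-2$, De Beule and
G\'acs \cite{DBG} ($n=3$) and Ball \cite{Ball} ($n\geq3$) proved that
$|N|\geq p+2$ suffices. De Beule, Sziklai and Tak\'ats then described the shape of
$N$ when $U$ is not extendable. Their main result is the first theorem below.

\begin{theo}[{\cite[Theorem 12]{DST}}]\label{old2}
Let $n\geq3$, $(n,q)\neq(3,2)$, and let $U\subseteq\ag(n,q)$ be a non-extendable
set of size $q^{n-1}-2$. Then $N$ lies on a plane conic, or $N$ consists of at most
$\lfloor (q+3)/2\rfloor$ collinear points.
\end{theo}

\begin{theo}[{\cite[Theorem 13]{DST}}]\label{oldeps}
Let $U\subseteq\ag(3,q)$ be a non-extendable set of size $q^2-\eps$, with
$0\leq\eps<p$. Then $N$ lies on a plane curve of degree $\eps^4-2\eps^3+\eps$.
\end{theo}

The pair $(n,q)=(3,2)$ is not excluded in \cite{DST}, but the statement is false
there. Two points of $\ag(3,2)$ determine one direction and four points determine
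more, so $U$ is not extendable. Yet $|N|=6$, while a conic of $\pg(2,2)$, even a
degenerate one, has at most five points.

The only proofs of these theorems known to us are the original ones; see also the
survey \cite{DB}. They attach to $U$ a hypersurface $f=0$ in the dual space and
show that each point of $N$ gives a tangent hyperplane. Theorem~\ref{old2} then
follows from the classification of quadrics and a count depending on the parity of
$q$. Theorem~\ref{oldeps} follows by projecting a space curve and passing to the
dual curve.

We keep the polynomial $f$, but only evaluate it at affine points. For
Theorem~\ref{old2} it is enough to do so along one line missing $U$: the values
parametrize the conic. Duality, tangency, the classification of quadrics and the
distinction between even and odd $q$ all drop out. For Theorem~\ref{oldeps} we use
the pigeonhole principle and one regulus, which gives a stronger statement in every
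dimension. The last section applies this to partial ovoids.

Several ingredients are older. The polynomial $f$ is that of \cite{DST} and goes
back to Sz\H{o}nyi's envelope \cite{Sz} (see also \cite{CSW}), and
Corollary~\ref{point} is the usual use of such an envelope. Division by the R\'edei
polynomial appears, for example, in \cite{FST}. Counting lines that miss the set is
familiar from partial ovoids of generalized quadrangles \cite[Section 2.7]{PT}. We
prove everything we use, except for textbook facts on reguli in the proof of
Theorem~\ref{general}.

\section{The main result}

Throughout this section $n\geq3$, $U\subseteq\ag(n,q)$, and
\[
|U|=q^{n-1}-\eps>q^{n-2},\qquad \eps\geq1 .
\]
For $\eps=2$ the inequality $|U|>q^{n-2}$ says exactly that $(n,q)\neq(3,2)$.

Identify the affine point $(a_1,\dots,a_n)$ with $a_1X_1+\dots+a_nX_n$. Then
$\ag(n,q)$ is the space $V$ of linear forms in the ring $A=\gf(q)[X_1,\dots,X_n]$.
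A direction is a non-zero vector $\gamma\in V$ up to a scalar factor, and we use the
same letter for both. Such a $\gamma$ is a prime element of $A$. Two points are
congruent modulo $\gamma$ exactly when they lie on a common line with direction
$\gamma$.

\begin{definition}
For $\gamma\in N$, a \emph{$\gamma$-hole} is an affine line with direction $\gamma$
that misses $U$. A \emph{hole} is a $\gamma$-hole for some $\gamma\in N$.
\end{definition}

Each of the $q^{n-1}$ lines with direction $\gamma\in N$ carries at most one point
of $U$, so the number of $\gamma$-holes is $\eps$.

\begin{lemma}\label{plane}
Let $\alpha,\gamma\in N$. An affine plane $\pi$ parallel to both directions
contains as many $\gamma$-holes as $\alpha$-holes. In particular, every
$\alpha$-hole shares an affine point with some $\gamma$-hole.
\end{lemma}

\begin{proof}
Both numbers equal $q-|U\cap\pi|$. The second claim is trivial if $\gamma=\alpha$.
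Otherwise take for $\pi$ the plane through the given hole parallel to $\gamma$.
\end{proof}

Let $R(T)=\prod_{u\in U}(T-u)\in A[T]$ be the R\'edei polynomial of $U$, and let
$f(T)$ be the quotient when $T^{q^{n-1}}$ is divided with remainder by $R(T)$.
As $R$ is monic in $T$ and homogeneous in $T,X_1,\dots,X_n$, long division shows
that $f$ is monic in $T$ and homogeneous, of degree $\eps$ in both senses.

\begin{lemma}\label{poly}
Let $\gamma\in N$, and choose points $h_1,\dots,h_\eps$, one on each $\gamma$-hole.
Then
\[
f(T)\equiv(T-h_1)\cdots(T-h_\eps)\pmod{\gamma}.
\]
Hence a point $v\in V$ lies on a $\gamma$-hole if and only if $\gamma$ divides $f(v)$.
\end{lemma}

\begin{proof}
For a vector subspace $W$ of $V$, the polynomial $P_W(T)=\prod_{w\in W}(T-w)$
involves only the powers $T,T^q,T^{q^2},\dots$ of $T$. This classical fact (see
\cite{Ore}) follows by induction from $P_{\{0\}}=T$. Indeed, if it holds for $W$,
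then $P_W$ is $\gf(q)$-linear, and for $v\notin W$,
\[
P_{W+\langle v\rangle}(T)=\prod_{c\in\gf(q)}\bigl(P_W(T)-cP_W(v)\bigr)
=P_W(T)^q-P_W(v)^{q-1}P_W(T).
\]
Take for $W$ a complement of $\langle\gamma\rangle$. Both $W$ and
$U\cup\{h_1,\dots,h_\eps\}$ meet each line with direction $\gamma$ exactly once.
So, modulo $\gamma$,
\[
R(T)\prod_i(T-h_i)\equiv P_W(T)
=T^{q^{n-1}}+(\text{terms of degree at most $q^{n-2}$ in $T$}).
\]
Since $q^{n-2}<\deg R$, uniqueness of division by a monic polynomial gives the
congruence for $f$. For the last claim, put $T=v$ and use that $\gamma$ is prime.
\end{proof}

Call $U$ \emph{maximal} if no point can be added to it without determining a new
direction.

\begin{cor}\label{point}
If $U$ is maximal, then $N\neq\emptyset$ and $f(v)\neq0$ for all $v\in V$.
Consequently $\eps\geq2$, and every affine point lies on at most $\eps$ holes.
\end{cor}

\begin{proof}
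If $N$ were empty, any point could be added. If $f(v)=0$, then by Lemma~\ref{poly}
all lines through $v$ with direction in $N$ miss $U$, so $v\notin U$ and $v$ could
be added. This excludes $\eps=1$, where $f=T-v$ for some $v\in V$. Finally, the
non-zero form $f(v)$ of degree $\eps$ has at most $\eps$ pairwise non-proportional
linear factors.
\end{proof}

If $U$ is not extendable, we may add points, without changing $N$, until it is
maximal. Its size stays below $q^{n-1}$, hence is at most $q^{n-1}-2$ by
Corollary~\ref{point}. Thus a non-extendable set has $\eps\geq2$, and it is already
maximal if $\eps=2$.

We can now prove Theorem~\ref{old2}, with a slightly better bound.

\begin{theo}\label{main}
Let $n\geq3$, $(n,q)\neq(3,2)$, and let $U\subseteq\ag(n,q)$ be a non-extendable
set of size $q^{n-1}-2$. Then $N$ lies on a non-degenerate plane conic, or $N$
consists of at most $(q+1)/2$ collinear points.
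\end{theo}

\begin{proof}
The set $U$ is maximal. Fix $\alpha\in N$, and translate $U$ so that the line
$\ell=\langle\alpha\rangle$ through the origin is a hole. Write $f=T^2-sT+t$. By
Lemma~\ref{poly} with $h_1=0$, the other $\alpha$-hole is $s+\ell$, so that
$s\notin\ell$, and $t=\alpha b$ for some $b\in V$. Hence for $\lambda\in\gf(q)$,
\[
f(\lambda\alpha)=\alpha\, g(\lambda),\qquad\text{where}\quad
g(\lambda)=\lambda^2\alpha-\lambda s+b\in V,
\]
and $g(\lambda)\neq0$ by Corollary~\ref{point}.

Let $\gamma\in N\setminus\{\alpha\}$. By Lemma~\ref{poly}, the point $\lambda\alpha$
lies on a $\gamma$-hole if and only if $g(\lambda)$ has direction $\gamma$. By
Lemma~\ref{plane}, this happens for some $\lambda$. So $N$ consists of $\alpha$ and
directions of vectors $g(\lambda)$. Let $\pi$ be the plane $\langle\alpha,s\rangle$.

If $b\notin\pi$, then $\alpha,s,b$ are independent, and $N$ lies on the
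non-degenerate conic formed by the directions $x\alpha+ys+zb$ with $xz=y^2$.

If $b\in\pi$, then $N$ lies on the line at infinity of $\pi$. As $\pi$ contains both
$\alpha$-holes, it contains two $\gamma$-holes for each
$\gamma\in N\setminus\{\alpha\}$, by Lemma~\ref{plane}. They cross $\ell$ in distinct
points, so $g(\lambda)$ has direction $\gamma$ for two values of $\lambda$. For one
further value, the coefficient of $s$ in $b$, it has direction $\alpha$. Therefore
$2(|N|-1)+1\leq q$.
\end{proof}

The conic does occur for $n=3$ and $q\in\{3,5,7,11\}$; see \cite{CDS,DST}. For larger
$\eps$, lines and conics remain the only possibilities unless $N$ is small.

\begin{theo}\label{general}
Let $n\geq3$ and $\eps\geq1$, and let $U\subseteq\ag(n,q)$ be a non-extendable set
of size $q^{n-1}-\eps>q^{n-2}$. Then $N$ lies on a line or on a non-degenerate plane
conic, or $|N|\leq2\eps^3$.
\end{theo}

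\begin{proof}
We may assume that $U$ is maximal. Suppose that $|N|>2\eps^3$ and that
$\alpha_1,\alpha_2,\alpha_3\in N$ are not collinear. There are $\eps^3$ triples
$(\ell_1,\ell_2,\ell_3)$ in which $\ell_i$ is an $\alpha_i$-hole. By
Lemma~\ref{plane}, each of the $\eps|N|$ holes meets all three lines of some triple
in affine points. So for some triple, the set $M$ of holes doing so has size greater
than $2\eps$. By Corollary~\ref{point},
\begin{equation}\label{two}
\text{no set of at most two affine points meets every line of $M$.}
\end{equation}

Suppose that two lines of the triple, say $\ell_1$ and $\ell_2$, meet in a point $v$,
necessarily affine. Their plane is not parallel to $\alpha_3$, so it contains at most
one point of $\ell_3$. A line of $M$ missing $v$ lies in this plane, and so passes
through that point. This contradicts \eqref{two}. Hence the $\ell_i$ are pairwise
skew in $\pg(n,q)$. All lines of $M$ lie in the $3$-space $\Sigma$ spanned by
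$\ell_1$ and $\ell_2$. So does $\ell_3$, since otherwise they would all meet it in
the same point.

We recall the facts on reguli that we need \cite[Chapter 15]{Hir}. The common
transversals of three pairwise skew lines of a projective $3$-space are pairwise
skew, and their union is a hyperbolic quadric. A plane meets this quadric in a
non-degenerate conic unless it contains one of the transversals. Let
$Q\subseteq\Sigma$ be the quadric defined by $\ell_1,\ell_2,\ell_3$.

Let $\gamma\in N$. By Lemma~\ref{plane}, each line of $M$ meets one of the $\eps$
$\gamma$-holes. As $|M|>2\eps$, some $\gamma$-hole meets three lines of $M$. It then
has three points on $Q$, and so lies on $Q$. Thus $N\subseteq Q\cap H_\infty$. This
plane section is a non-degenerate conic, because a transversal inside $H_\infty$
would contain $\alpha_1,\alpha_2$ and $\alpha_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oldeps}]
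Clearly $\eps\neq0$, and $|U|>q^2-q\geq q$. So the results above apply, and
$\eps\geq2$. It suffices to find a curve of degree at most $\eps^4-2\eps^3+\eps$,
since we may add lines to it. For $\eps=2$ this number is $2$, and
Theorem~\ref{main} applies. For $\eps\geq3$ it exceeds $\eps^3$, and
Theorem~\ref{general} applies, since $2\eps^3$ points can be covered by $\eps^3$
lines.
\end{proof}

\section{An application}

Let $q>2$ be even, and let $\K$ be a maximal arc of degree $d\geq2$ in the plane at
infinity of $\ag(3,q)$. This means that $|\K|=(d-1)q+d$ and that every line of that
plane meets $\K$ in $0$ or $d$ points. The affine points, together with the affine
lines whose direction is in $\K$, form the partial geometry $T_2^*(\K)$. A
\emph{partial ovoid} is a point set meeting each of these lines at most once, and an
\emph{ovoid} is one meeting each of them exactly once. The case $\eps\leq2$ of the
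next statement is in \cite[Section 3]{DST}.

\begin{cor}
A partial ovoid $U$ of $T_2^*(\K)$ of size $q^2-\eps$ is contained in an ovoid
if $\eps\leq2$ or $2\eps^3<(d-1)q+d$.
\end{cor}

\begin{proof}
A partial ovoid is a set with $\K\subseteq N$, and it is an ovoid exactly when it has
$q^2$ points. So we may assume $\eps\geq1$. In both cases $\eps<q$, and hence
$|U|>q$. Since $|N|\geq|\K|\geq q+2$, the set $N$ lies neither on a line nor on a
non-degenerate conic. Thus $U$ is extendable: by the remark after
Corollary~\ref{point} if $\eps=1$, by Theorem~\ref{main} if $\eps=2$, and by
Theorem~\ref{general} otherwise.
\end{proof}

\end{document}
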